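\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\MM}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ind}{\perp}
\DeclareMathOperator{\Jet}{Jet}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\DCF}{\mathrm{DCF}_0}
\newcommand{\ACF}{\mathrm{ACF}_0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Open problem}

\title[Universality of tame derivations]{Universality of tame derivations on algebraically bounded structures}
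\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the theory of an algebraically bounded structure and let $U$ be any complete countable theory. We construct a complete theory of derivations on models of $T$ which interprets $U$, and which is NIP whenever $T$ and $U$ are. For algebraically closed fields it has the same stability spectrum as $U$. In particular, every countable $\omega$-stable theory is interpretable in an $\omega$-stable differential field. We also show that the constants of a differential field can carry any expansion of an algebraically closed field by countably many relations, again with the same stability spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K$ be an algebraically bounded structure expanding a field of characteristic~$0$, with language $L$ and theory $T$. Let $T^\delta$ be the theory of a model of $T$ with a derivation $\delta$, in the language $L^\delta$. Fornasiero and Terzo \cite{FT} axiomatized the generic models of $T^\delta$, and proved that their theory $T^\delta_g$ is stable or NIP as soon as $T$ is.

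This gives a supply of tame differential fields, and one would like to know all of them. For pure fields the strongest tameness assumptions leave no freedom: an infinite superstable field is algebraically closed \cite{Mac,CS}, so everything it interprets comes from algebraic geometry. We show that with one derivation the opposite is true. Tame differential fields are as varied as tame structures in general, even when the theory of the underlying field is prescribed.

\begin{thm}\label{thm:main}
Let $T$ be algebraically bounded and let $U$ be a complete theory in a countable language. After naming countably many elements of $\K$ (none are needed if $\K$ is large in the sense of Pop), there is a complete $L^\delta$-theory $T^\delta_U\supseteq T^\delta$ with the following properties.
\begin{enumerate}
\item Every model of $T^\delta_U$ interprets, without parameters, a model $M$ of $U$. The structure $M$ is stably embedded and has no additional induced structure.
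\item $T^\delta_U$ is NIP if and only if $T$ and $U$ are NIP.
\item If $T=\ACF$ and $\lambda$ is an infinite cardinal, then $T^\delta_U$ is $\lambda$-stable if and only if $U$ is $\lambda$-stable.
\end{enumerate}
\end{thm}

When $T=\ACF$, the language $L^\delta$ is just the language of differential rings. In this case we can also prescribe the field of constants.

\begin{thm}\label{thm:constants}
Let $\mathcal C$ be an expansion of an algebraically closed field of characteristic $0$ by countably many relations. There is a complete theory of algebraically closed differential fields in which the constants are stably embedded and their induced structure is a model of $\mathrm{Th}(\mathcal C)$. This theory has the same stability spectrum as $\mathrm{Th}(\mathcal C)$.
\end{thm}

\begin{corollary}\label{cor:examples}
In the language of differential rings, with one nonzero derivation:
\begin{enumerate}
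\item there is an $\omega$-stable differential field in which Zilber's trichotomy fails;
\item there is an $\omega$-stable differential field whose constants form a bad field;
\item there are algebraically closed differential fields which are superstable but not $\omega$-stable, stable but not superstable, and NIP but not stable;
\item every countable NIP theory is interpretable in an NIP real closed differential field, and in an NIP $p$-adically closed one.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take for $U$ the theory of Hrushovski's strongly minimal set \cite{Hr}. For (2), take for $\mathcal C$ the bad field of \cite{BHMW}. For (3), take for $U$ the theory of $(\Z,+)$, of an imperfect separably closed field, and of $(\Q,<)$. For (4), apply Theorem~\ref{thm:main}(2).
\end{proof}

The method is to record a relation by the insolubility of a differential equation. To the $j$-th relation symbol we attach a family of first order equations $E_{j,\bar c}$, indexed by tuples of constants $\bar c$. We forbid solutions of $E_{j,\bar c}$ when $\bar c$ is in the relation, and make the derivation as generic as this allows. The main point is that compatibility with these prohibitions is a first order condition, uniformly in $\bar c$ and $j$. This follows from an explicit degree bound (Lemma~\ref{lem:bound}).

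The problems listed at the end of \cite{FT} concern $T^\delta_g$ and its variants with several derivations. We do not solve them here, and we prove nothing new about pure fields.

\subsection{Earlier work}

Pillay and Sokolovi\'c \cite{PS} proved that a superstable differential field has no proper strongly normal extension. This suggested that it might have to be differentially closed. Hrushovski and Itai \cite{HI} showed that it need not be. They proved that orthogonality to a fixed first order equation on a curve of positive genus is definable, and by omitting such equations they obtained many model complete superstable theories of differential fields.

Their paper is the closest to ours, and the idea of omitting these equations is theirs. Lemma~\ref{lem:indep} is a version, for a whole family of equations, of results of Rosenlicht \cite{Ros} and of \cite{HI}. Its proof uses differential forms in the manner of Ax \cite{Ax}. Corollary~\ref{cor:def} is a uniform version of the definability theorem of \cite{HI}. What we add is that the set of omitted equations can itself be an arbitrary first order structure, over an arbitrary algebraically bounded field, and that the resulting theory can be fully analysed.

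Marker and Miller \cite{MM} code graphs in differentially closed fields by realizing or omitting minimal types. There the graph is recorded in the isomorphism type of a model, and the theory remains $\DCF$. Our axioms are also close in spirit to the curve-excluding fields of Johnson and Ye \cite{JY}. Our use of an independent predicate follows Berenstein and Vassiliev \cite{BV}. For groups, the analogue of Theorem~\ref{thm:main} is Mekler's construction \cite{Mek}; see \cite{CH} for NIP. Further properties of $T^\delta_g$ are studied in \cite{KK,FKM}.

\section{Algebraic boundedness and differential fields}

\subsection{Assumptions}
We put $F:=\dcl(\emptyset)$. Algebraic boundedness means that, in every model $K$ of $T$, the set $\acl(A)$ is the relative algebraic closure of the field $F(A)$ in $K$. Then $T$ eliminates $\exists^\infty$, and the dimension of definable sets is definable in families and additive along definable maps \cite{vdD,FT}. The symbol $\acl$ always refers to $T$. All derivations vanish on $F$.

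We fix a very saturated differentially closed field $\U$, whose field of constants $C$ contains $F$. Differential fields are regarded as small subfields of $\U$ containing $F$. We write $k^\alg$ for the algebraic closure of $k$, and $k\gen a$ for the differential field generated by $a$ over $k$. We put $\Jet^r(a):=(a,a',\dots,a^{(r)})$.

We use the following standard facts \cite{Marker}. The theory $\DCF$ is $\omega$-stable and eliminates quantifiers. The definable closure of a set is the differential field it generates, and its algebraic closure is the algebraic closure of that field. Nonforking independence of differential fields is algebraic independence, which we write as $\ind$. Every differential field $k$ is linearly disjoint from $C$ over its own constants $C_k$.

\subsection{Generic zeros}
An \textbf{equation} of order $r\ge1$ over $k$ is an absolutely irreducible polynomial $Q\in k[x_0,\dots,x_r]$ which depends on $x_r$. A \textbf{generic zero} of $Q$ over $k$ is an element $a$ such that $Q(\Jet^r a)=0$ and $\Jet^{r-1}a$ is algebraically independent over $k$. Then $k\gen a=k(\Jet^r a)$, and $Q$ determines this differential field up to isomorphism over $k$.

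\begin{fact}\label{fact:generic}
Fix $r$, $e$, and a formula $\phi(x,\bar y)$ of differential rings. For equations $Q$ of order $r$ and total degree $e$, the condition ``a generic zero of $Q$ over the differential field generated by $\bar b$ and the coefficients of $Q$ satisfies $\phi(x,\bar b)$'' is definable in $\U$, as a condition on $\bar b$ and the coefficients.
\end{fact}

Indeed, we may assume that $\phi$ is the vanishing of a differential polynomial. Reduce it to order at most $r$ using the derivatives of $Q$, and test whether $Q$ divides the result.

\section{A family of differential equations}\label{sec:eq}

Fix integers $n_j\ge1$ for $j\in\N$; they will be the arities of our relations. Choose integers $g_0<g_1<\cdots$ with $g_j>n_j$, and put
\[
f_j(x):=x^{2g_j+1}-x-1 .
\]
The set $\{(x,y,u)\in\K^3: y\ne0,\ y^2=uf_j(x)\}$ has dimension $2$, so it has an infinite fibre over some $u_j\neq0$. We name the elements $u_j$, so that $u_j\in F$. Let $Z_j$ be the smooth projective curve $y^2=u_jf_j(x)$. It has genus $g_j$, and $Z_j(\K)$ is infinite. If $\K$ is large we can take $u_j=1$, because the point at infinity is rational.

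We embed $Z_j$ in its Jacobian $J_j$ using the point at infinity. The forms $x^i\,dx/y$ with $i<g_j$ are restrictions of invariant forms on $J_j$.

\begin{fact}\label{fact:end}
Over any algebraically closed field containing $F$, the endomorphism ring of $J_j$ is $\Z$. Hence $J_j$ is simple, and $\operatorname{Hom}(J_i,J_j)=0$ for $i\ne j$.
\end{fact}

This holds because $x^n-x-1$ has Galois group $S_n$ over $\Q$ \cite{Os}, and in characteristic $0$ the Jacobian of $y^2=f(x)$ has only integer endomorphisms when $f$ has degree $n\ge5$ and Galois group $S_n$ \cite{Zar}.

For $\bar c\in C^{n_j}$, put $p_{\bar c}(x):=x^{n_j}+c_1x^{n_j-1}+\dots+c_{n_j}$, and consider the system
\[
E_{j,\bar c}:\qquad y^2=u_jf_j(x),\qquad y\neq0,\qquad p_{\bar c}(x)\,x'=y .
\]
Let $S_j$ be the set of all $z=(x,y)$ which solve $E_{j,\bar c}$ for some $\bar c$. A \textbf{solution} is an element of the disjoint union of the $S_j$.

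For a solution we have $x'\ne0$, so $x$ is transcendental over $C$. Hence $z$ determines $\bar c$, which we call the \textbf{parameter} of $z$. The parameter lies in $F\gen z$. We say that a set of solutions is algebraically independent if the family of their $x$-coordinates is.

\subsection{Independence of solutions}

\begin{lemma}\label{lem:indep}
Let $k$ be an algebraically closed differential field. The solutions which are not in $k$ are algebraically independent over $kC$. In particular, a solution which is algebraic over $kC$ lies in $k$.
\end{lemma}

\begin{proof}
We first show the following: \emph{if $k'$ is an algebraically closed differential subfield of $\U$ containing $C$, then the solutions not in $k'$ are algebraically independent over $k'$.}

Suppose that $z_1,\dots,z_n$ is a minimal dependent set, so $n\ge2$. Write $z_i=(x_i,y_i)\in S_{j_i}$, with parameter $\bar c_i$. The derivation acts on $\Omega_{\U/k'}$ by $\delta(g\,dw)=g'\,dw+g\,dw'$. If $g$ is algebraic over $C(w)$, then $\delta(g\,dw)=d(gw')$. Therefore the nonzero forms
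\[
\eta_i:=p_{\bar c_i}(x_i)\,dx_i/y_i
\]
satisfy $\delta\eta_i=d1=0$. By minimality there is, up to a scalar, exactly one linear relation $\sum\lambda_i\eta_i=0$, and all its coefficients are nonzero. Normalize $\lambda_1=1$ and apply $\delta$. This shows that every $\lambda_i$ is in $C$.

So a nonzero invariant form on $\prod_i J_{j_i}$ vanishes on the locus $V$ of $(z_1,\dots,z_n)$ over $k'$. It then vanishes on the abelian subvariety generated by $V-V$, which is therefore proper. By Fact~\ref{fact:end}, there are $j$ and integers $m_i$, not all zero, with
\[
\sum_{i:\ j_i=j}m_iz_i\in J_j(k').
\]
Pulling back the forms $dx/y$ and $x\,dx/y$ gives
\[
\sum_{i:\ j_i=j}m_i\,\frac{dx_i}{y_i}=0,\qquad \sum_{i:\ j_i=j}m_ix_i\,\frac{dx_i}{y_i}=0 .
\]
The first relation is nontrivial, so all $j_i$ equal $j$ and all $m_i$ are nonzero. The second is a multiple of the first, so $x_1=\dots=x_n$. Hence $z_2=(x_1,-y_1)$, and $p_{\bar c_1}(x_1)+p_{\bar c_2}(x_1)=0$. This is impossible, since both polynomials are monic and $x_1$ is transcendental over $C$.

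It remains to show that a solution $z\notin k$ is not in $k':=(kC)^\alg$. Otherwise $z$ is algebraic over $C(\bar b)$ for a finite tuple $\bar b$ in $k$. The same then holds for its infinitely many conjugates over $k$. But these conjugates are algebraically independent over $C$, by the first part applied to $C$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $B_1,B_2$ be differential fields which are independent over a common differential subfield $A$. Every solution in $(B_1B_2)^\alg$ lies in $B_1^\alg$ or in $B_2^\alg$.
\end{lemma}

\begin{proof}
We may assume that $A,B_1,B_2$ are algebraically closed. Let $z\notin B_1$ be a solution which is algebraic over $B_2(\bar b)$, where $\bar b$ is a finite tuple in $B_1$. Take a Morley sequence $(B^i,z_i)_{i\in\N}$ in $\tp(B_2z/B_1)$, and let $N$ be the algebraic closure of the compositum of the $B^i$. Then $N\ind_A B_1$.

The $z_i$ are distinct and algebraic over $N(\bar b)$. By Lemma~\ref{lem:indep}, some $z_i$ lies in $N$. Since $N\cap(B_1B^i)^\alg=B^i$, we get $z_i\in B^i$, and so $z\in B_2$.
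\end{proof}

\begin{definition}
Let $Q$ be an equation over $K$ and let $a$ be a generic zero. We say that $Q$ \textbf{creates} the solutions which lie in $K\gen a^\alg$ but not in $K^\alg$.
\end{definition}

\begin{remark}\label{rem:base}
Let $K\subseteq K'$ and let $a$ be generic over $K'$. Then $K\gen a^\alg\cap K'^{\,\alg}=K^\alg$. Together with Lemma~\ref{lem:trivial}, this shows that $Q$ creates the same solutions over $K'$ as over $K$.
\end{remark}

For $\bar c\in C_K^{n_j}$, let $Q_{j,\bar c}$ be the polynomial $p_{\bar c}(x_0)^2x_1^2-u_jf_j(x_0)$ divided by the greatest common divisor of $p_{\bar c}^2$ and $f_j$. It is an equation over $K$, because $f_j$ is not a square.

\begin{lemma}\label{lem:examples}
The equation $x_r$ creates no solution. The equation $Q_{j,\bar c}$ creates exactly one solution, which lies in $S_j$ and has parameter $\bar c$.
\end{lemma}

\begin{proof}
Let $a$ be a generic zero of $x_r$. Choose $t$ with $t'=1$, independent from $K\gen a$ over $K$. Then $a\in C[t]$. By Lemma~\ref{lem:indep}, every solution in $K\gen a^\alg$ lies in $K(t)^\alg$, hence in $K^\alg$.

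If $a$ is a generic zero of $Q_{j,\bar c}$, then $(a,p_{\bar c}(a)a')$ solves $E_{j,\bar c}$. No other solution is created, by Lemma~\ref{lem:indep}, because $K\gen a$ has transcendence degree $1$ over $K$.
\end{proof}

\subsection{A degree bound}

\begin{lemma}\label{lem:bound}
Let $k$ be algebraically closed, and let $Q$ be an equation over $k$ of order $r$ and total degree $e$. Let $a$ be a generic zero, $\bar a:=\Jet^ra$, and $s:=\partial Q/\partial x_r$. Suppose that $Q$ creates $z\in S_j$. Let $z_1,\dots,z_n$ be the conjugates of $z$ over $k\gen a$, and put $w:=\sum_i x_i'/y_i$. Then:
\begin{enumerate}
\item $n\le r$ and $w\in k\gen a\setminus k$;
\item $g_j\le (e-1)(e-2)/2$;
\item $w=W(\bar a)/s(\bar a)^2$ for a polynomial $W$ over $k$ of degree at most $2e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $z_i$ are solutions outside $k$, so they are algebraically independent over $kC$. Hence $n\le r$. If $\bar c_i$ is the parameter of $z_i$, then $w=\sum_i 1/p_{\bar c_i}(x_i)$, which is not in $k$.

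(2) Put $\zeta:=\sum_i z_i\in J_j(k\gen a)$. Let $\omega$ be the invariant form on $J_j$ which restricts to $dx/y$. By invariance $\zeta^*\omega=\sum_i z_i^*\omega$, as differentials over $F$. Pairing with $\delta$ gives
\begin{equation}\label{eq:w}
w=\gen{\zeta^*\omega,\delta}.
\end{equation}
Since $w\notin k$, we have $\zeta\notin J_j(k)$. Thus $\zeta$ is a nonconstant rational map from the hypersurface $Q=0$ to $J_j$. It is nonconstant on a component of a general plane section, which is a plane curve of degree at most $e$. As $J_j$ is simple, this curve has geometric genus at least $g_j$.

(3) Write $\bar a=(a_0,\dots,a_r)$. Let $t$ be a constant which is transcendental over $k\gen a$. The ring
\[
R:=k[t,ta_0,\dots,ta_r]
\]
is graded by the degree in $t$. It is the coordinate ring of the cone defined by the homogenization $Q^h$ of $Q$. The element $G:=t^{e-1}s(\bar a)$ of $R$ is a partial derivative of $Q^h$.

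The derivation $D:=G\delta$ maps $R$ into itself. This is clear for elements of $k$, for $t$, and for $ta_i$ with $i<r$. For the last generator, differentiating $Q(\bar a)=0$ gives
\[
D(ta_r)=-t^e\Bigl(Q^\delta(\bar a)+\sum_{i<r}\frac{\partial Q}{\partial x_i}(\bar a)\,a_{i+1}\Bigr)\in R,
\]
where $Q^\delta$ is obtained by applying $\delta$ to the coefficients of $Q$. By Seidenberg's theorem \cite{Sei}, a derivation of a Noetherian domain containing $\Q$ preserves its normalization. So $D$ preserves the normalization $\tilde R$ of $R$.

Let $\mathcal O$ be the localization of $\tilde R$ at a prime of height one. It is a discrete valuation ring, preserved by $D$. As $J_j$ is proper, $\zeta$ extends to an $\mathcal O$-point of $J_j$. By \eqref{eq:w},
\[
Gw=\gen{\zeta^*\omega,D}\in\mathcal O .
\]
Since $\tilde R$ is the intersection of these rings, $Gw\in\tilde R$.

Finally, every partial derivative of $Q^h$ multiplies $\tilde R$ into $R$. For a direction in which $Q^h$ is monic up to a scalar, this is the classical inclusion $f'(\theta)\tilde R\subseteq R$. Here $R=A[\theta]$, the ring $A$ is normal, and $f$ is the monic minimal polynomial of $\theta$. Such directions span the whole space, so the claim follows by linearity. Hence
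\[
t^{2e-2}s(\bar a)^2w=G^2w\in R,
\]
which proves (3).
\end{proof}

\begin{corollary}\label{cor:def}
Fix $r$ and $e$. Equations of order $r$ and degree $e$ create solutions in $S_j$ for only finitely many $j$. For every $j$, each of the following conditions is given by a quantifier-free formula of differential rings over $F$, independent of $K$:
\begin{enumerate}
\item the equation $Q$ over $K$, of order $r$ and degree $e$, creates a solution in $S_j$ with a given parameter $\bar c\in K^{n_j}$;
\item such an equation $Q$ creates a solution in $S_j$ whose parameter is not in $K^\alg$.
\end{enumerate}
The free variables stand for the coefficients of $Q$ and, in (1), for $\bar c$.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:bound}(2). For the second, Remark~\ref{rem:base} allows us to assume that $K=k$ is differentially closed. Let $W$ range over the polynomials over $k$ of degree at most $2e-2$, and put $w_W:=W(\bar a)/s(\bar a)^2$.

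A \emph{decomposition} of an element $w$ is a set of distinct $z_1,\dots,z_n\in S_j$, with $1\le n\le r$ and $w=\sum x_i'/y_i$. Each summand is a nonconstant element of $C(x_i)$. So Lemma~\ref{lem:indep} shows that $w$ has at most one decomposition. It also shows that, if $w\in k\gen a$, then all the $z_i$ lie in $k\gen a^\alg$. Combining this with Lemma~\ref{lem:bound}, we obtain:
\begin{itemize}
\item (1) holds if and only if some $w_W\notin k$ has a decomposition in which all the parameters equal $\bar c$;
\item (2) holds if and only if some $w_W$ has a decomposition, and there are no tuples $\bar c_1,\dots,\bar c_r$ in $k$ which include all the parameters of that decomposition.
\end{itemize}
By Fact~\ref{fact:generic}, these are first order conditions in $k$. Now eliminate quantifiers.
\end{proof}

\section{Derivations that interpret a given theory}\label{sec:main}

We may assume that the language of $U$ consists of relation symbols $R_j$, $j\ge2$, of positive arity. We let $R_0$ be the unary relation which is always true, and $R_1$ be equality. We apply Section~\ref{sec:eq} with $n_j$ the arity of $R_j$.

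\subsection{The axioms}
We first use an auxiliary language $L^+$. It has a sort for an $L^\delta$-structure $K$, a sort for a structure $M$ in the language of $U$, a predicate $H\subseteq K$, and a map $\pi\colon H\to M$. We put
\[
P_j:=\{\bar h\in H^{n_j}: M\models R_j(\pi\bar h)\}.
\]
An equation over $K$ is \textbf{admissible} if, for every $j$, it creates no solution in $S_j$ with parameter in $P_j$. Let $\Pi_r$ denote the projection onto the first $r$ coordinates. The theory $T^+$ has the following axioms.

\begin{itemize}[leftmargin=4.5em]
\item[\texttt{(Base)}] $K\models T^\delta$ and $M\models U$. The set $H$ consists of constants and is algebraically independent over $F$.
\item[\texttt{(Excl)}] If $\bar c\in P_j$, then $E_{j,\bar c}$ has no solution in $K^\alg$.
\item[\texttt{(Dense)}] Every infinite $L(K)$-definable subset of $K$ meets every fibre of $\pi$.
\item[\texttt{(Gen)}] Let $Q$ be an admissible equation of order $r$. Let $X\subseteq K^{r+1}$ be an $L(K)$-definable set of zeros of $Q$ with $\dim\Pi_r(X)=r$. Let $q_1,\dots,q_m\in K[x_0,\dots,x_{r-1},\bar v]$. Then there is $a\in K$ with $\Jet^ra\in X$ such that, for every $i$ and every tuple $\bar h$ in $H$, either $q_i(\Jet^{r-1}a,\bar h)\ne0$ or $q_i(x_0,\dots,x_{r-1},\bar h)$ is the zero polynomial.
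\end{itemize}

These are first order schemes. For \texttt{(Excl)}, this is because the extensions of $K$ of a given degree, with their derivations, are uniformly interpretable in $K$. For \texttt{(Gen)}, it follows from Corollary~\ref{cor:def}. The scheme \texttt{(Gen)} is modelled on the scheme \texttt{(Deep)} of \cite{FT}.

\subsection{Consistency}

\begin{lemma}\label{lem:consistent}
$T^+$ has a model.
\end{lemma}

\begin{proof}
Fix $M\models U$. We consider structures $(K,\delta,H,\pi)$ which satisfy \texttt{(Base)} and \texttt{(Excl)}. One example is $\K$ with $\delta=0$ and $H=\emptyset$. We call an extension of such structures \emph{good} if $K\preceq K'$ as $L$-structures and $H'\setminus H$ is algebraically independent over $K$. Good extensions are closed under composition and unions of chains. We describe two kinds.

First, let $X\subseteq K$ be infinite and $L(K)$-definable, and let $m\in M$. Take $K'\succ K$ with an element $h\in X(K')\setminus K$. Extend $\delta$ by making it vanish on a transcendence basis of $K'$ over $K$ which contains $h$. Put $H':=H\cup\{h\}$ and $\pi(h):=m$. By Lemma~\ref{lem:indep}, every solution in $K'^{\,\alg}$ lies in $K^\alg$, and so does its parameter. Since $H'\cap K^\alg=H$, the axiom \texttt{(Excl)} is preserved.

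Second, let $Q$ and $X$ be as in \texttt{(Gen)}. Take $K'\succ K$ with $(a_0,\dots,a_r)\in X(K')$, where $a_0,\dots,a_{r-1}$ are algebraically independent over $K$. Complete these $r$ elements to a transcendence basis. Put $\delta a_i:=a_{i+1}$ for $i<r$, let $\delta$ vanish on the rest of the basis, and put $H':=H$. Then $a_0$ is a generic zero of $Q$. By Lemma~\ref{lem:indep}, every solution in $K'^{\,\alg}$ lies in $K\gen{a_0}^\alg$. So \texttt{(Excl)} is preserved, because $Q$ is admissible. In every further good extension $K''$, the tuple $\Jet^{r-1}a_0$ remains algebraically independent over $K\cup H''$. Hence $a_0$ witnesses \texttt{(Gen)} in $K''$ for all polynomials $q_i$ over $K$.

Now build a chain $K_0\subseteq K_1\subseteq\cdots$ of good extensions. To obtain $K_{n+1}$, go through all the data over $K_n$, and apply the second construction whenever $Q$ is admissible at that moment. An equation which is admissible over the union is admissible at every stage over which it is defined. So the union is a model of $T^+$.
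\end{proof}

\subsection{Back and forth}
A subset $A$ of $K$ is \textbf{closed} if it is a differential subfield, $\acl(A)=A$, and $H\setminus A$ is algebraically independent over $A$. A \textbf{closed pair} $(A,A^*)$ consists of a closed set $A$ and a set $A^*\subseteq M$ which contains $\pi(H\cap A)$.

An \textbf{isomorphism} of closed pairs is a bijection $f$ such that:
\begin{itemize}
\item on $A$, it is $L$-elementary and preserves $\delta$ and $H$;
\item on $A^*$, it is elementary for $U$;
\item it commutes with $\pi$.
\end{itemize}

\begin{lemma}\label{lem:bf}
Let $\kappa>|L|+\aleph_0$. Between two $\kappa$-saturated models of $T^+$, the isomorphisms of closed pairs of cardinality less than $\kappa$ form a back and forth system. In particular they are $L^+$-elementary.
\end{lemma}

\begin{proof}
Let $f\colon(A_1,A_1^*)\to(A_2,A_2^*)$ be such an isomorphism, between models with field sorts $K_1$ and $K_2$. By saturation, $f$ extends to any given element of $M_1$.

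\emph{Step 1: adding $h\in H_1\setminus A_1$.} We may assume that $\pi(h)\in A_1^*$. The $L$-type of $h$ over $A_1$ is not algebraic. By \texttt{(Dense)} and saturation, its image under $f$ is realized by some $h_2\in H_2$ with $\pi(h_2)=f(\pi(h))$. Extend $f$ to an $L$-elementary map $\acl(A_1h)\to\acl(A_2h_2)$ sending $h$ to $h_2$. It preserves $\delta$, because $h$ and $h_2$ are constants and derivations extend uniquely to algebraic extensions. The two new fields are closed, and each has exactly one new element of $H$.

\emph{Step 2: adding $a\in K_1$.} As $\DCF$ is $\omega$-stable, after finitely many applications of Step~1 we may assume that $A_1\gen a\ind_{A_1}H_1$. We may also assume that $a\notin A_1$. It suffices to find $a_2\in K_2$ such that $A_2\gen{a_2}\ind_{A_2}H_2$ and $f$ extends to an $L$-elementary differential isomorphism $A_1\gen a\to A_2\gen{a_2}$. Indeed, such a map extends to the relative algebraic closures, and these are closed and contain no new element of $H$.

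Suppose first that $a$ is differentially algebraic over $A_1$. Since $A_1$ is relatively algebraically closed in $K_1$, the element $a$ is a generic zero of an equation $Q$ over $A_1$, of some order $r\geq1$.

We claim that $f(Q)$ is admissible over $K_2$. Let $a^*\in\U$ be a generic zero of $f(Q)$ over $K_2$. Suppose that $z\in S_j$ is created and has parameter $\bar c\in P_j$. By Remark~\ref{rem:base}, $z$ lies in $A_2\gen{a^*}^\alg$. Hence the entries of $\bar c$ lie in
\[
A_2\gen{a^*}^\alg\cap K_2=A_2 ,
\]
and so $f^{-1}(\bar c)$ belongs to the set $P_j$ of the first model. The isomorphism $A_2\gen{a^*}\cong A_1\gen a$ extends to the algebraic closures. It carries $z$ to a solution of $E_{j,f^{-1}(\bar c)}$ in $K_1^\alg$. This contradicts \texttt{(Excl)} and proves the claim.

Every formula in the $L$-type of $\Jet^ra$ over $A_1$ defines a set whose image under $\Pi_r$ has dimension $r$. The same holds for its image under $f$. By \texttt{(Gen)} and saturation, there is $a_2\in K_2$ such that $\Jet^ra_2$ realizes the image of this type and $\Jet^{r-1}a_2$ is algebraically independent over $A_2\cup H_2$. This element is as required.

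Suppose now that $a$ is differentially transcendental over $A_1$. Let $\phi$ be a formula in the $L$-type of $\Jet^{r-1}a$ over $A_1$. The equation $x_r$ is admissible by Lemma~\ref{lem:examples}, so \texttt{(Gen)} applies to the set $X:=f(\phi)(K_2)\times\{0\}$. By saturation there is $a_2$ whose infinite jet realizes the image of the $L$-type of the infinite jet of $a$, and is algebraically independent over $A_2\cup H_2$. Again $a_2$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
The pair $(\acl(\emptyset),\emptyset)$ is closed in every model, and any two such pairs are isomorphic. So $T^+$ is complete, by Lemma~\ref{lem:bf}.

Every small set of parameters is contained in a small closed pair $(A,A^*)$. By Lemma~\ref{lem:bf}, the type over $(A,A^*)$ of a tuple in $M$ is determined by its type over $A^*$ in the sense of $U$. By compactness, $M$ is stably embedded. Taking $(\acl(\emptyset),\emptyset)$ shows that it has no new $\emptyset$-definable relations.

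It remains to remove the auxiliary symbols. We claim that in every model of $T^+$
\begin{equation}\label{eq:P}
P_j=\{\bar c\in C_K^{n_j}: E_{j,\bar c}\text{ has no solution in }K\}.
\end{equation}
One inclusion is \texttt{(Excl)}. For the other, let $\bar c\in C_K^{n_j}\setminus P_j$. By Lemma~\ref{lem:examples}, the equation $Q_{j,\bar c}$ is admissible. Let $X$ be the set of its zeros in $K^2$ with $p_{\bar c}(x_0)x_1\neq0$. Since $Z_j(K)$ is infinite, so is $\Pi_1(X)$. By \texttt{(Gen)} there is $a\in K$ with $(a,a')\in X$, and then $(a,p_{\bar c}(a)a')$ solves $E_{j,\bar c}$.

By \eqref{eq:P}, every $P_j$ is $L^\delta$-definable without parameters. Now $H=P_0$. The map $\pi$ is onto by \texttt{(Dense)}, and its fibres are the classes of $P_1$. The relation $R_j$ is the image of $P_j$. So $M$ is an imaginary sort of the $L^\delta$-structure $K$. We define $T^\delta_U$ as the set of $L^\delta$-consequences of $T^+$. \qed

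\section{Stability and NIP}

In Theorem~\ref{thm:main}(2) and (3), the implications from left to right hold because $T^\delta_U$ extends $T$ and interprets $U$. For the converses we work in $T^+$. We write $N$ both for a model and for its field sort, and $N^*$ for its other sort.

\begin{lemma}\label{lem:model}
If $N$ is an elementary substructure of a model of $T^+$, then $(N,N^*)$ is a closed pair.
\end{lemma}

\begin{proof}
Let $\bar b$ be a finite tuple in $N$, of transcendence degree $d$ over $F(H)$. That this degree is at most $d$ is witnessed by finitely many nontrivial polynomial relations involving a tuple from $H$. By elementarity, we may take this tuple in $H\cap N$. Hence $N\ind_{H\cap N}H$ over $F$. As $H$ is algebraically independent over $F$, the set $N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $T=\ACF$, and suppose that $U$ is $\lambda$-stable. Let $N$ be a model of cardinality $\lambda$, and let $\bar a$ be a finite tuple in the field sort of a saturated extension. Choose a finite tuple $\bar h$ in $H$ with $N\gen{\bar a}\ind_{N(\bar h)}H$. Then $A:=N\gen{\bar a,\bar h}^\alg$ is closed, and $H\cap A=(H\cap N)\cup\bar h$.

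By Lemma~\ref{lem:bf} and quantifier elimination in $\ACF$, the type of $\bar a$ over $N$ is determined by two data:
\begin{itemize}
\item the type of $\bar a\bar h$ over $N$ in $\DCF$;
\item the type of $\pi(\bar h)$ over $N^*$ in $U$.
\end{itemize}
There are at most $\lambda$ possibilities for each.
\end{proof}

For NIP we use the following criterion \cite[Proposition~2.43]{Simon}. A theory is NIP if and only if, whenever $N$ is a model and $\lambda$ is an infinite cardinal bounding the sizes of $N$ and of the language, at most $2^\lambda$ global types are finitely satisfiable in $N$. In an NIP theory the same bound holds for types in $\lambda$ variables.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that $T$ and $U$ are NIP. Let $N$ and $\lambda$ be as above, and let $\MM\succ N$ be a monster model. We work in a much more saturated extension of $\MM$, to which $H$ now refers.

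Let $\tp(\bar a/\MM)$ be finitely satisfiable in $N$. Choose a model $B\supseteq N\bar a$ of cardinality at most $\lambda$. Since $N$ is a model, we can move $B$ by an automorphism over $N\bar a$ so that $\tp(B/\MM)$ is finitely satisfiable in $N$. Put $H_B:=H\cap B$ and $H_\MM:=H\cap\MM$.

We claim that $D:=\acl(B\MM)$ is closed and that $H\cap D=H_B\cup H_\MM$. Suppose that a tuple $\bar m$ in $\MM$ is algebraically dependent over $B\cup H$. This is expressed by a formula in $\bar m$ and a tuple from $B$, with an existential quantifier over $H$. By finite satisfiability, $\bar m$ is algebraically dependent over $N\cup H$. Hence $\MM\ind_{NH}B$.

By Lemma~\ref{lem:model} we also have $\MM\ind_{NH_\MM}H$. Transitivity gives $\MM\ind_{NH_\MM}BH$, and so $\MM\ind_{BH_\MM}H$. Again by Lemma~\ref{lem:model}, $B\ind_{H_BH_\MM}H$. Therefore
\[
B\MM\ind_{H_BH_\MM}H ,
\]
which proves the claim.

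The derivation on $D$ is determined by its restrictions to $B$ and $\MM$. Fix an enumeration of $B$ and $B^*$, beginning with $\bar a$. By the claim and Lemma~\ref{lem:bf}, applied to $(D,B^*\cup\MM^*)$, the type $\tp(B/\MM)$ is determined by three data:
\begin{itemize}
\item the $L^+$-type of $B$ over $N$;
\item the $L$-type of $B$ over $\MM$;
\item the type of $B^*$ over $\MM^*$ in $U$.
\end{itemize}
There are at most $2^\lambda$ possibilities for the first. The other two are finitely satisfiable in $N$ and in $N^*$, so there are at most $2^\lambda$ possibilities for each of them. Hence there are at most $2^\lambda$ possibilities for $\tp(\bar a/\MM)$.
\end{proof}

\section{The field of constants}

We now prove Theorem~\ref{thm:constants}. Let $T=\ACF$, and let $R_j$, $j\in\N$, be the relations of $\mathcal C$, with repetitions if necessary. We apply Section~\ref{sec:eq} with $n_j$ the arity of $R_j$ and with $u_j=1$.

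\subsection{The axioms}
We consider algebraically closed differential fields $K$ with relations $R_j\subseteq C_K^{n_j}$. An equation over $K$ is \textbf{strongly admissible} if every solution in $S_j$ that it creates, for any $j$, has its parameter in $C_K^{n_j}\setminus R_j$. By Corollary~\ref{cor:def}, this is a first order condition. The axioms are as follows.
\begin{enumerate}[label=(\roman*)]
\item The field $C_K$, with the relations $R_j$, is elementarily equivalent to $\mathcal C$.
\item If $\bar c\in R_j$, then $E_{j,\bar c}$ has no solution in $K$.
\item If $Q$ is strongly admissible of order $r$ and $q\in K[x_0,\dots,x_{r-1}]$ is nonzero, then there is $a\in K$ with $Q(\Jet^ra)=0$ and $q(\Jet^{r-1}a)\ne0$.
\end{enumerate}
By Lemma~\ref{lem:examples}, in every model the set $R_j$ consists exactly of the tuples of constants $\bar c$ for which $E_{j,\bar c}$ has no solution. So the relations $R_j$ are definable in the pure differential field.

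\subsection{Proof of Theorem \ref{thm:constants}}
\emph{Consistency.} The structure $\mathcal C$ with the zero derivation satisfies (i) and (ii). Suppose that $K$ satisfies (i) and (ii), and let $a$ be a generic zero of a strongly admissible equation. Put $K_1:=K\gen a^\alg$. Embed the field $C_{K_1}$, over $C_K$, in an elementary extension $C'$ of $(C_K,(R_j)_j)$. Let $K'$ be the algebraic closure of the fraction field of $K_1\otimes_{C_{K_1}}C'$, where $\delta$ vanishes on $C'$.

The constant field of $K'$ is $C'$. By Lemma~\ref{lem:indep}, every solution in $K'$ lies in $K_1$, so its parameter is in $C_K$ and outside the corresponding $R_j$. Thus $K'$ satisfies (i) and (ii). Iterate this as in Lemma~\ref{lem:consistent}. By Remark~\ref{rem:base}, an equation which is strongly admissible over the union is so at every stage over which it is defined. Hence the union satisfies (iii).

\emph{Back and forth.} Let $K_1$ and $K_2$ be saturated models. Consider the isomorphisms $f\colon A_1\to A_2$ of small differential subfields whose restriction to $C_{A_1}$ is elementary for $\mathrm{Th}(\mathcal C)$. We show that they form a back and forth system.

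Let $a\in K_1$, and let $D\subseteq C_{K_1}$ be a small algebraically closed field which contains the constants of $A_1\gen a$. Extend $f|_{C_{A_1}}$ elementarily to $D$. By linear disjointness, this extension and $f$ combine to an isomorphism defined on $A_1D$. We extend it to $(A_1D)^\alg$, whose constant field is $D$. So we may assume that $A_1$ is algebraically closed and that $A_1\gen a^\alg$ has the same constants as $A_1$. We may also assume that $a\notin A_1$.

Suppose that $a$ is a generic zero of an equation $Q$ over $A_1$. The solutions that $Q$ creates over $A_1$ lie in $K_1$ and have their parameters in $A_1$. By (ii), these parameters are outside the corresponding $R_j$. By Remark~\ref{rem:base}, $f(Q)$ is strongly admissible over $K_2$. So (iii) and saturation give a generic zero $a_2\in K_2$ of $f(Q)$ over $A_2$.

If instead $a$ is differentially transcendental over $A_1$, apply (iii) to the equations $x_r$. This gives $a_2\in K_2$ differentially transcendental over $A_2$. In both cases $a\mapsto a_2$ extends $f$, and no constants are added.

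\emph{Conclusion.} Taking $A_1=A_2=\Q$ shows that the theory is complete. The type of a tuple of constants over a differential subfield $A$ is determined by its type over $C_A$ in $\mathrm{Th}(\mathcal C)$. So the constants are stably embedded, and their induced structure is given by the field operations and the $R_j$.

Finally, let $N$ be a model of cardinality $\lambda$ and let $\bar a$ be a finite tuple in an extension. The constant field of $N\gen{\bar a}$ is generated over $C_N$ by a finite tuple $\bar c$ \cite[Chapter~II]{Kol}. The type of $\bar a$ over $N$ is determined by the type of $\bar a\bar c$ over $N$ in $\DCF$, together with the type of $\bar c$ over $C_N$ in $\mathrm{Th}(\mathcal C)$. So the theory is $\lambda$-stable if $\mathrm{Th}(\mathcal C)$ is. The converse holds because it interprets $\mathrm{Th}(\mathcal C)$. \qed

\section{Open problems}

\subsection{Other dividing lines}
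We have proved the transfer of NIP and of the stability spectrum only.

\begin{problem}
Is $T^\delta_U$ simple, $\mathrm{NTP}_2$ or $n$-dependent whenever $T$ and $U$ are?
\end{problem}

\subsection{Model completeness}
A differential field with quantifier elimination is $\omega$-stable. So in Theorem~\ref{thm:main} one cannot in general ask for quantifier elimination.

\begin{problem}
Which theories are interpretable in a model complete theory of differential fields with the same stability spectrum?
\end{problem}

\subsection{Constants of other fields}
The proof of Theorem~\ref{thm:constants} uses that the field is algebraically closed.

\begin{problem}
Which NIP expansions of a real closed field occur as the constants of an NIP real closed differential field?
\end{problem}

\end{document}
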